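\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mb P}

\title{Edge-statistics of hypergraphs beyond the square-root bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ind_r(k,\ell)$ be the largest possible fraction of $k$-vertex subsets of a large $r$-uniform hypergraph that span exactly $\ell$ edges. When $\ell/\binom kr$ is bounded away from $0$ and $1$, it is known that $\ind_r(k,\ell)=O(k^{-1/2})$, and for some $\ell$ this is tight. Jain, Kwan, Mubayi and Tran conjectured that for almost all $\ell$ the exponent $1/2$ can be improved.

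We prove this conjecture for every uniformity $r\ge2$. In fact, away from finitely many algebraic values of $\ell/\binom kr$, only $k^{1+O_r(\delta)}$ of the roughly $k^r/r!$ values of $\ell$ satisfy $\ind_r(k,\ell)\ge k^{-1/2-\delta}$, which is best possible up to the implied constant. One ingredient is a structure theorem for polynomials of any fixed degree that nearly attain the Littlewood--Offord bound.
\end{abstract}

\maketitle

\section{Introduction}

How likely can it be that $k$ random vertices of a large $r$-uniform hypergraph span exactly $\ell$ edges? Write $N_r(n,k,\ell)$ for the largest number of $k$-vertex subsets spanning $\ell$ edges that an $n$-vertex $r$-uniform hypergraph can have. By averaging, $N_r(n,k,\ell)/\binom nk$ does not increase with $n$, and its limit
\[
\ind_r(k,\ell)=\lim_{n\to\infty}\frac{N_r(n,k,\ell)}{\binom nk}
\]
is called the \emph{edge-inducibility}. It was introduced by Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT}, whose \emph{edge-statistics conjecture} asserts that $\ind_2(k,\ell)\le 1/e+o(1)$ for $0<\ell<\binom k2$. This was proved by Kwan, Sudakov and Tran~\cite{KST}, Fox and Sauermann~\cite{FS}, and Martinsson, Mousset, Noever and Truji\'c~\cite{MMNT}, and was extended to all uniformities by Jain, Kwan, Mubayi and Tran~\cite{JKMT}.

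For most $\ell$, far more is true. It was shown in \cite{JKMT} that $\ind_r(k,\ell)\le k^{-1/2+o(1)}$ whenever $\ell/\binom kr$ is bounded away from $0$ and $1$, by a reduction to the \emph{polynomial Littlewood--Offord problem}. That problem has now been solved: in degree two by Kwan and Sauermann~\cite{KS}, and in general by an argument of GPT-6 Pro presented by Grebennikov~\cite{Gre} (see also \cite{OAI}). As a result we know that $\ind_r(k,\ell)=O(k^{-1/2})$ in this range.

This bound is attained, for example when $\ell=\binom{\lfloor k/2\rfloor}r$. However, the known examples need $\ell$ to have a very special form. Jain, Kwan, Mubayi and Tran~\cite[Section~1.1]{JKMT} conjectured that for a typical $\ell$ the edge-inducibility is smaller by a power of $k$. Our first theorem confirms this in every uniformity.

\begin{theorem}\label{thm:generic}
For every $r\ge2$ there is $\delta_r>0$ such that, as $k\to\infty$, all but $o(k^r)$ of the integers $0\le\ell\le\binom kr$ satisfy
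\[
\ind_r(k,\ell)\le k^{-1/2-\delta_r}.
\]
\end{theorem}

We deduce this from a much more precise result. Away from finitely many densities, the number of exceptions is barely more than \emph{linear} in $k$, however large $r$ is.

\begin{theorem}\label{thm:count}
For every $r\ge2$ there are $\delta_r,C_r>0$ and a finite set $\Sigma_r\subseteq[0,1]$ of algebraic numbers with the following property. Fix $\delta\in(0,\delta_r]$ and $\gamma>0$, and let $k$ be sufficiently large. Then at most $k^{1+C_r\delta}$ integers $\ell$ satisfy
\[
\operatorname{dist}\Big(\ell\big/\tbinom kr,\,\Sigma_r\Big)\ge\gamma\qquad\text{and}\qquad \ind_r(k,\ell)\ge k^{-1/2-\delta}.
\]
\end{theorem}

The proof gives an explicit formula for all such $\ell$ (see Proposition~\ref{prop:irregular}). Two constructions show the limits of statements of this kind.
\begin{itemize}
\item The count in Theorem~\ref{thm:count} is optimal up to the value of $C_r$. Take disjoint cliques on an $a/k$ fraction and a $b/k$ fraction of the vertices. This shows that $\ind_r\big(k,\binom ar+\binom br\big)\gtrsim(ab)^{-1/2}$. For small $\delta,\gamma,c>0$, letting $a$ range over $[k/4,k/2]$ and $b$ over $[r,ck^{2\delta}]$ gives $\Omega(k^{1+2\delta})$ values of $\ell$ as in the theorem.
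\item A random hypergraph of density $\ell/\binom kr$ shows that $\ind_r(k,\ell)\gtrsim k^{-r/2}$ for every $\ell$. So a power saving is the most that one can ask for in Theorem~\ref{thm:generic}, and the assumption $r\ge2$ is necessary.
\end{itemize}

There are two closely related lines of work. Grebennikov and Kwan~\cite{GK} proved that if $\ind_r(k,\ell)$ is bounded below by a \emph{constant}, then $\ell$ is a combination of the numbers $\binom{k-d}{r-d}$ with bounded integer coefficients. Theorem~\ref{thm:count} is an inverse theorem in the same spirit for probabilities below $k^{-1/2}$, where Littlewood--Offord bounds alone say nothing. Also, a conjecture of Costello~\cite{Cos} predicts that the Littlewood--Offord bound can be improved for polynomials that are far from reducible. Jin, Kwan, Sauermann and Wang~\cite{JKSW} corrected this conjecture and proved power savings for multilinear forms and for complex quadratic polynomials. Results of that type describe a polynomial up to a small fraction of its coefficients. This leaves an error of $o(k^r)$ in the edge count, whereas we need to determine $\ell$ exactly.

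Our proof has two parts, according to the degrees of the host hypergraph. If the degrees vary substantially, then the edge count is approximately a linear function of the random set. Fourier analysis shows that this linear function is close to one with small integer coefficients. We then exchange vertices in a way that preserves the integer linear function, and use polynomial interpolation to move almost all of the $k$ vertices onto $2r$ fixed vertices, with formal rational multiplicities. The edge count is unchanged, and it now has a short description.

If the hypergraph is almost regular, then the edge count may behave like a polynomial of any degree up to $r$. Here we start from a restriction lemma of Kabanets, Kane and Lu~\cite{KKL}, which implies that the zeros of a nearly extremal polynomial come in clusters. This allows us to take discrete derivatives at very little cost, and we find large combinatorial boxes inside the zero set. These boxes force a limit of the hypergraphs to be governed by finitely many types of vertices. Regularity then makes the edge density a critical value of a bounded system of integer polynomials, and this is the source of the set $\Sigma_r$.

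\subsection{Further directions}
We do not determine the typical order of magnitude of $\ind_r(k,\ell)$, and our proof only gives $\delta_r=r^{-O(r)}$. It is natural to guess that $\ind_r(k,\ell)=k^{-r/2+o(1)}$ for almost all $\ell$. Even for blow-ups of a fixed hypergraph, this asks for strong bounds on the number of integer points of a degree-$r$ hypersurface in a short box, which seems difficult for large $r$. It would also be interesting to know whether one can take $\Sigma_r=\{0,1\}$ in Theorem~\ref{thm:count}.

\subsection{Notation}
We write $e(G[U])$ for the number of edges of $G$ inside $U$. For an $n$-vertex $r$-uniform hypergraph $G$, its \emph{irregularity} $\irr(G)$ is the variance of $\deg(v)/n^{r-1}$ for a uniformly random vertex $v$.

Both $f\lesssim g$ and $f=O(g)$ mean that $|f|\le Cg$. The constant $C$ may depend on subscripts and on all parameters declared to be fixed. We let $[n]=\{1,\dots,n\}$ and $(a)_j=a(a-1)\cdots(a-j+1)$. The distance from $\alpha\in\mb R$ to the nearest integer is $\|\alpha\|$, and $\ee_j$ is a standard basis vector. For a vector $x$, we write $x[B]$ for its restriction to $B$ and $x^S=\prod_{i\in S}x_i$. Polynomials on a discrete cube are real and multilinear, and $\xi$ is a uniformly random point of the cube $\{-1,1\}^N$ under discussion. Finally, $\mc C(x,B)$ is the subcube of points that agree with $x$ outside $B$.

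\subsection{Organisation of the paper}
Section~\ref{sec:tools} collects our anticoncentration tools, and Section~\ref{sec:irregular} treats irregular hypergraphs. In Section~\ref{sec:boxes} we find boxes in zero sets, and in Section~\ref{sec:algebraic} we prove an algebraic lemma about infinite arrays. These are combined in Section~\ref{sec:regular} to treat almost regular hypergraphs. The main theorems are deduced in Section~\ref{sec:completing}.

\section{Zeros of low-degree polynomials}\label{sec:tools}

In this section we state the known results that we need, and derive two consequences. First, \emph{hypercontractivity} (see \cite[Chapter~9]{OD}) says that $\|P\|_q\le(q-1)^{d/2}\|P\|_2$ for $q\ge2$ and $\deg P\le d$. By Markov's inequality, for fixed $d\ge1$ and $n\to\infty$,
\begin{equation}\label{eq:tail}
\Pr\big[|P(\xi)|>(\log n)^d\|P\|_2\big]\le n^{-\omega(1)}.
\end{equation}
Second, the following weak form of a theorem of Meka, Nguyen and Vu~\cite{MNV} will suffice.

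\begin{theorem}\label{thm:MNV}
If a degree-$d$ polynomial $P$ has $m\ge 1$ nonzero terms of degree $d$ on pairwise disjoint sets of variables, then $\Pr[P(\xi)=0]\lesssim_d m^{-1/3}$.
\end{theorem}

A \emph{certificate} for a zero $x$ of $P$ is a set $S$ of coordinates such that $P$ vanishes at every point agreeing with $x$ on $S$. The next lemma is proved by a familiar induction (compare \cite[Section~2]{JKMT} and \cite{Gre}).

\begin{lemma}\label{lem:certificate}
Let $P$ be a polynomial of degree at most $d$.
\begin{enumerate}
\item For $s>0$, the probability that $\xi$ is a zero of $P$ with no certificate of size at most $s$ is $O_d(s^{-1/3})$.
\item Let $T$ be a random set, independent of $\xi$, which contains each coordinate with probability at most $q$. Then the probability that $P(\xi)=0$ but $P\not\equiv0$ on $\mc C(\xi,T)$ is $O_d(q^{1/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
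Part (1) is trivial for $d=0$. For $d\ge1$, take a maximal family of disjoint nonzero degree-$d$ terms. If it has at least $s/(2d)$ members, apply Theorem~\ref{thm:MNV}. Otherwise, condition on the at most $s/2$ variables that it involves. The degree drops, and we apply induction with $s/2$ in place of $s$. For (2), take $s=q^{-3/4}$ and note that $T$ meets a given set of size at most $s$ with probability at most $sq$.
\end{proof}

Third, we need the block restriction lemma of Kabanets, Kane and Lu~\cite{KKL}.

\begin{theorem}\label{thm:KKL}
Let $f$ be the sign of a polynomial of degree at most $d$ whose variables are partitioned into $m\ge16$ blocks, and let $0<\tau\le1/16$. Let $B$ be a uniformly random block. Then, except with probability
\[
(m^{-1/2}+\tau)\big(\log m\cdot\log(1/\tau)\big)^{O(d^2)},
\]
the function $f$ takes a single value on at least a $1-\tau$ fraction of $\mc C(\xi,B)$.
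\end{theorem}

It has the following consequence, which plays the role that Kesten's inequality~\cite{Kes} plays for sums of independent random variables. The important feature is the factor $\beta$: isolated zeros are much rarer than the Littlewood--Offord bound would allow.

\begin{lemma}\label{lem:kesten}
Fix $d$, and let $Q$ have degree at most $d$ on $\{-1,1\}^N$, where $N$ is large. Let $B$ be a uniformly random set of $t\le\sqrt N$ coordinates, and let $\zeta$ be the density of the zeros of $Q$ in $\mc C(\xi,B)$. Then for every $\beta\in(0,1]$,
\[
\Pr\big[Q(\xi)=0,\ \zeta\le\beta,\ \zeta<1\big]\le\beta\sqrt{t/N}\,(\log N)^{O(1)}+N^{-10}.
\]
\end{lemma}

\begin{proof}
Choose $\lfloor N/t\rfloor$ random disjoint blocks of size $t$, and condition on them and on the leftover variables. For small $c>0$, the sign of $Q^2-c$ is negative exactly at the zeros of $Q$. Applying Theorem~\ref{thm:KKL} to it with $\tau=N^{-10}$ gives
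\[
\Pr[\tau<\zeta<1-\tau]\le\sqrt{t/N}\,(\log N)^{O(1)}.
\]
A nonzero polynomial of degree at most $d$ is nonzero on at least a $2^{-d}$ fraction of a cube, so $\zeta<1$ implies $\zeta<1-\tau$. The lemma follows because, given $\mc C(\xi,B)$, the probability that $Q(\xi)=0$ is exactly $\zeta$.
\end{proof}

Finally, we use a Schwartz--Zippel lemma for slices, due to Amireddy, Behera, Paraashar, Srinivasan and Sudan~\cite[Lemma~5.1.6]{ABPSS}.

\begin{lemma}\label{lem:slice}
Let $d\le j\le w-d$. If a polynomial of degree at most $d$ is nonzero at some point of $\{0,1\}^w$ with exactly $j$ ones, then it is nonzero at no fewer than $\binom{w-2d}{j-d}$ such points.
\end{lemma}

\section{A formula for the edge count in irregular hypergraphs}\label{sec:irregular}

In this section we show that a popular edge count of an irregular hypergraph has a short description.

\begin{proposition}\label{prop:irregular}
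Fix $r\ge2$, $\eta>0$ and $0<\delta\le10^{-4}$. Let $k$ be large, and write $n=2k$ and $K=k^\delta$. Let $G$ be an $r$-uniform hypergraph on $[n]$ with $\irr(G)\ge\eta$, and suppose that a uniformly random $k$-set $U$ satisfies $\Pr[e(G[U])=\ell]\ge k^{-1/2-\delta}$. Then
\begin{equation}\label{eq:formula}
\ell=\sum_{i+j\le r}c_{ij}\,\frac{(a)_i\,(k-s-a)_j}{(r)_i\,(r)_j},
\end{equation}
where $0\le s\le K^{600}$ and $0\le c_{ij}\le K^{601r}$ are integers, and $a$ is a rational number with numerator at most $K^9k$ in absolute value and denominator at most $K^9$.
\end{proposition}

Throughout the section we use the notation of this proposition. Let $x\in\{0,1\}^n$ be uniformly random, put $\xi_v=2x_v-1$, and let $X(x)=\sum_{S\in E(G)}x^S$. The set
\[
\mc E=\Big\{x:\sum_vx_v=k,\ X(x)=\ell\Big\}
\]
has probability at least $1/(K^2n)$. We expand $Y=X/n^{r-1}$ as
\[
Y=y_0+\sum_v\lambda_vx_v+R(\xi),\qquad\lambda_v=2^{1-r}\deg(v)/n^{r-1}\in[0,1],
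\]
where $R$ consists of the terms of degree at least two in $\xi$. The coefficient of $\xi^T$ in $R$ is at most $n^{1-|T|}$ in absolute value, so $\|R\|_2\lesssim1$. For $\theta,\varphi\in\mb R$, define
\[
\chi(\theta,\varphi)=\mb E\exp\Big(2\pi i\Big(\theta Y+\varphi\sum_vx_v\Big)\Big),\qquad\Delta(\theta,\varphi)=\sum_v\|\theta\lambda_v+\varphi\|^2.
\]
We bound $\chi$ by conditioning and then Taylor expanding the nonlinear part, a device used by Berkowitz~\cite{Ber} for local limit theorems.

\begin{lemma}\label{lem:fourier}
Let $K\le w\le K^8$. If $|\theta|\le w$ and $\Delta(\theta,\varphi)\ge w^4$, then $|\chi(\theta,\varphi)|\le n^{-10}$.
\end{lemma}

\begin{proof}
Choose a set $S$ of $\lceil n/w^2\rceil$ vertices which contributes at least $w^2$ to $\Delta(\theta,\varphi)$, and condition on the variables outside $S$. Then $Y$ becomes a constant plus $\sum_{v\in S}(\lambda_v+\eps_v)x_v+R_S$, where $R_S$ has only terms of degree at least two in $\xi[S]$.

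As polynomials in the variables outside $S$, each $\eps_v$ has $L^2$ norm $O(n^{-1/2})$, and the coefficient of $\xi^T$ in $R_S$ has $L^2$ norm $O(n^{1-|T|})$. Put $L=(\log n)^r$. By \eqref{eq:tail}, except with probability $n^{-\omega(1)}$ we have
\[
\sum_{v\in S}(\theta\eps_v)^2\lesssim L^2,\qquad\|\theta R_S\|_2\lesssim wL|S|/n\lesssim L/K.
\]
Assume that this holds. Then $\alpha_v=\theta(\lambda_v+\eps_v)+\varphi$ satisfies $\sum_{v\in S}\|\alpha_v\|^2\ge K^2/4$.

Let $h=\lceil30/\delta\rceil$, and replace $\exp(2\pi i\theta R_S)$ by its Taylor polynomial of degree $h-1$. By hypercontractivity, the expected error is $O((L/K)^h)=O(k^{-15})$. The Taylor polynomial is a combination of $n^{O(1)}$ monomials $\xi^T$ with $|T|\le rh$, with coefficients of size $n^{O(1)}$. For each of these,
\[
\Big|\mb E\,\xi^T\exp\Big(2\pi i\sum_{v\in S}\alpha_vx_v\Big)\Big|\le\prod_{v\in S\setminus T}|\cos(\pi\alpha_v)|\le\exp(rh-K^2/4).
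\]
The lemma follows.
\end{proof}

Next, we place a substantial part of $\mc E$ on a hyperplane with small integer coefficients.

\begin{lemma}\label{lem:hyperplane}
There are integers $m_v=O(K^8)$, for $v\in[n]$, and an integer $c=O(K^8n)$, such that the set $\mc H=\{x:\sum_vx_v=k,\ \sum_vm_vx_v=c\}$ satisfies
\[
\Pr[x\in\mc E\cap\mc H]\ge K^{-20}/n.
\]
Moreover, there are two different integers, each of which equals $m_v$ for $\Omega(n/K^{16})$ vertices $v$.
\end{lemma}

\begin{proof}
Let $\Theta=K^8$. The Fej\'er kernel $\Theta^{-1}\int_{-\Theta}^\Theta(1-|\theta|/\Theta)e^{2\pi i\theta y}\,d\theta$ is nonnegative and equals $1$ at $y=0$. Therefore
\begin{equation}\label{eq:fejer}
\frac1{K^2n}\le\Pr[x\in\mc E]\le\frac1\Theta\int_{-\Theta}^{\Theta}\int_0^1|\chi(\theta,\varphi)|\,d\varphi\,d\theta.
\end{equation}
Suppose that $|\theta|\le1/4$ and $\Delta(\theta,\varphi)<K^4$. Then
\[
\theta^2n^2\lesssim\sum_{u,v}\theta^2(\lambda_u-\lambda_v)^2=\sum_{u,v}\|\theta(\lambda_u-\lambda_v)\|^2\le4nK^4,
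\]
where we used $\irr(G)\ge\eta$. So $|\theta|\lesssim K^2/\sqrt n$. Some $v$ has $\|\theta\lambda_v+\varphi\|\le K^2/\sqrt n$, and hence also $\|\varphi\|\lesssim K^2/\sqrt n$. By Lemma~\ref{lem:fourier} with $w=K$, the range $|\theta|\le1/4$ thus contributes only $O(K^{-4}/n)$ to the right side of \eqref{eq:fejer}. By Lemma~\ref{lem:fourier} with $w=K^8$, there must be $\theta$ and $\varphi\in[0,1]$ with
\[
1/4\le|\theta|\le K^8,\qquad\Delta(\theta,\varphi)\le K^{32}.
\]
Write $\theta\lambda_v+\varphi=m_v+\beta_v$ with $m_v\in\mb Z$ and $\sum_v\beta_v^2\le K^{32}$. On $\mc E$, the quantity $\sum_vm_vx_v$ equals a constant minus $\theta R(\xi)+\frac12\sum_v\beta_v\xi_v$. By \eqref{eq:tail}, this last polynomial is at most $K^{17}$ in absolute value except with probability $n^{-\omega(1)}$. The pigeonhole principle now gives $c$.

As $\irr(G)\ge\eta$, there is a constant $\kappa>0$ such that $\Omega(n^2)$ pairs satisfy $|\lambda_u-\lambda_v|\ge\kappa$. All but $O(K^{32})$ vertices have $|\beta_v|\le\kappa/10$, so $\Omega(n^2)$ pairs satisfy $m_u\ne m_v$. There are $O(K^{16})$ possibilities for $(m_u,m_v)$, and the last assertion follows.
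\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irregular}]
Apply Lemma~\ref{lem:hyperplane}. Choose sets $V_1,V_2$ of the same even size $N\ge n/K^{17}$ on which $m_v$ takes two different constant values. Given the coordinates outside $V_1\cup V_2$, the condition $x\in\mc H$ determines the number of ones in $V_1$ and in $V_2$. So
\[
\Pr[x\in\mc H]\lesssim1/N\le K^{17}/n.
\]
Let $W_1\subseteq V_1$ and $W_2\subseteq V_2$ be uniformly random sets of size $w=\lfloor N/K^{160}\rfloor$. Let $\mc O(x)$ be the set of points obtained from $x$ by permuting the coordinates within $W_1$ and within $W_2$, and let $x'$ be a uniformly random point of $\mc O(x)$.

\begin{claim*}
We have $\Pr[x\in\mc E\cap\mc H,\ x'\notin\mc E]\lesssim K^{-23}/n$.
\end{claim*}

\begin{claimproof}
The point $x'$ is obtained from $x$ by exchanging $h_i\le w$ ones with $h_i$ zeros in each $V_i$. Given $x$, the distribution of $(h_1,h_2)$ depends only on the numbers of ones in $V_1$ and $V_2$. Given also $(h_1,h_2)$, the exchanged sets are uniformly random, by symmetry.

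Take uniformly random perfect matchings of $V_1$ and $V_2$, and call a matched pair \emph{split} if $x$ takes different values on it. Except with probability $e^{-\Omega(N)}$, each $V_i$ has at least $N/5$ split pairs. On this event, again by symmetry, we may generate $x'$ by reversing $h_i$ uniformly random split pairs in each $V_i$.

Condition on the matchings, on the set of split pairs, and on $x$ outside the split pairs. This determines whether $x\in\mc H$. The orientations of the split pairs are independent random signs, and $X-\ell$ is a polynomial of degree at most $r$ in them. The set of reversed pairs is independent of these signs, and contains each pair with probability $O(K^{-160})$. By Lemma~\ref{lem:certificate}(2), the probability in the claim is at most $O(K^{-40})\Pr[x\in\mc H]+e^{-\Omega(N)}$.
\end{claimproof}

Call $x$ \emph{balanced} if it has between $w/3$ and $2w/3$ ones in each $W_i$. This fails with probability $e^{-\Omega(w)}$. If $x\in\mc H$ is balanced and $\mc O(x)\not\subseteq\mc E$, then a positive constant fraction of $\mc O(x)$ lies outside $\mc E$, by Lemma~\ref{lem:slice} applied first to $W_1$ and then to $W_2$. So the claim allows us to fix $W_1,W_2$ such that
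\begin{equation}\label{eq:orbits}
\Pr\big[x\in\mc H,\ x\text{ is balanced},\ \mc O(x)\subseteq\mc E\big]\gtrsim K^{-20}/n.
\end{equation}
Let $Z=[n]\setminus(W_1\cup W_2)$ and $z=x[Z]$. The two equations of $\mc H$ express the numbers of ones in $W_1$ and $W_2$ as affine functions $n_1(z)$ and $n_2(z)$. These functions are defined for every $z\in\{0,1\}^Z$, and their values are rational numbers with numerator $O(K^8n)$ and denominator $O(K^8)$. Call $z$ \emph{good} if it extends to a point $x$ as in \eqref{eq:orbits}. Since $\Pr[x\in\mc H\mid z]\lesssim1/w$, the good $z$ have density $\Omega(K^{-20}w/n)=\Omega(K^{-197})$.

Fix $r$-element subsets $W_i'\subseteq W_i$, and let $z$ be good. For $a_1,a_2\in\{0,\dots,r\}$, average $X$ over the extensions of $z$ with $a_i$ ones in $W_i'$ and $n_i(z)-a_i$ ones in $W_i\setminus W_i'$. This gives
\[
\ell=\sum_{S\in E(G)}z^{S\cap Z}\prod_{i=1}^2\frac{(a_i)_{|S\cap W_i'|}}{(r)_{|S\cap W_i'|}}\cdot\frac{(n_i(z)-a_i)_{|S\cap(W_i\setminus W_i')|}}{(w-r)_{|S\cap(W_i\setminus W_i')|}}.
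\]
The right side has degree at most $r$ in each of $a_1,a_2$, so this identity holds for all real $a_1,a_2$. Substituting $a_i=n_i(z)$ eliminates every edge that meets some $W_i\setminus W_i'$. That is, every good $z$ satisfies $\Psi(z)=\ell$, where
\[
\Psi(z)=\sum_{\substack{S\in E(G)\\S\subseteq Z\cup W_1'\cup W_2'}}z^{S\cap Z}\prod_{i=1}^2\frac{(n_i(z))_{|S\cap W_i'|}}{(r)_{|S\cap W_i'|}}.
\]
The polynomial $\Psi-\ell$ has degree at most $r$, and vanishes with probability $\Omega(K^{-197})$. By Lemma~\ref{lem:certificate}(1), one of its zeros has a certificate of size at most $K^{600}$. Setting all coordinates outside this certificate to $0$ gives a point $z_0$ with $s\le K^{600}$ ones and $\Psi(z_0)=\ell$. At most $(s+2r)^r$ edges contribute to $\Psi(z_0)$, and $n_1(z_0)+n_2(z_0)=k-s$. This is \eqref{eq:formula}, with $a=n_1(z_0)$.
\end{proof}

\section{Boxes in the zero sets of nearly extremal polynomials}\label{sec:boxes}

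In this section we consider a general polynomial which vanishes with probability close to $1/\sqrt k$. We must exclude zeros that are explained by a few variables, so we make the following definition.

\begin{definition}
A zero $x$ of a polynomial $P$ is \emph{$t$-sensitive} if $P\not\equiv0$ on $\mc C(x,B)$ for at least half of all sets $B$ of $t$ coordinates.
\end{definition}

We show that near some such zero, one can change several blocks of coordinates independently, each in a large number of ways, and almost always stay in the zero set. The forbidden sequences in the statement will later be used to ensure that the blocks are representative of the hypergraph.

\begin{proposition}\label{prop:boxes}
Fix $d,M\in\mb N$ and $\delta>0$, and put $C=(4M+21)^d$. Let $k$ be large and let $t_0\ge k^\delta$ be an integer with $t_0^C\le k^{1/10}$. Let $P$ have degree at most $d$ on $\{-1,1\}^k$, and let $\mc E$ be a set of $t_0$-sensitive zeros of $P$ with density at least $1/(t_0\sqrt k)$. For each $t\in[t_0,t_0^C]$, suppose that at most a $k^{-5}$ fraction of the sequences of $d$ disjoint $t$-subsets of $[k]$ are declared \emph{forbidden}.

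Then there are an integer $t\in[t_0,t_0^C]$, a non-forbidden sequence $B_1,\dots,B_d$ of disjoint $t$-sets, a point $a\in\mc E$, and sets $A_i\subseteq\{-1,1\}^{B_i}$ of density at least $t^{-3}$, with the following property. If $z_i\in A_i$ are independent and uniformly random, then with probability at least $1-t^{-M}$ the polynomial $P$ vanishes at all $2^d$ points obtained from $a$ by replacing some of the $a[B_i]$ by the corresponding $z_i$.
\end{proposition}

\begin{proof}
Define $t_{j+1}=t_j^{4M+21}$. Say that $j\in\{0,\dots,d\}$ is \emph{attained} if there are a subcube $\mc C$ of codimension at most $t_j$, a polynomial $Q$ on $\mc C$ of degree at most $d-j$, and a set $\mc E'\subseteq\mc E\cap\mc C$ of $t_j$-sensitive zeros of $Q$, whose density $\rho$ in $\mc C$ is at least $1/(t_j\sqrt k)$.

By assumption $0$ is attained. A constant has no sensitive zeros, so $d$ is not attained. Consider the largest attained $j$, with corresponding $\mc C,Q,\mc E',\rho$. Put $t=t_j$ and $D=t^{4M+16}$, so that $t_{j+1}=Dt^5$.

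Let $\xi$ be uniform in $\mc C$, and let $B_1,\dots,B_D$ be uniformly random disjoint $t$-sets of free coordinates of $\mc C$, with union $R$. For $z\in\{-1,1\}^{B_i}$, let $Q_z$ be the polynomial obtained from $Q$ by substituting $z$ on $B_i$. Let $A_i$ be the set of $z$ such that
\[
Q_z-Q_{\xi[B_i]}\equiv0\quad\text{on }\mc C(\xi,R\setminus B_i).
\]
So $A_i$ is the class of $\xi[B_i]$ under an equivalence relation that depends only on the blocks and on the coordinates of $\xi$ outside $R$. Call $i$ \emph{good} if $A_i$ has density at least $t^{-3}$ and $Q\not\equiv0$ on $\mc C(\xi,B_i)$.

\begin{claim*}
For each $i$, we have $\Pr[\xi\in\mc E',\ i\text{ is good}]\ge\rho/4$.
\end{claim*}

\begin{claimproof}
Let $\zeta$ be the density of the zeros of $Q$ in $\mc C(\xi,B_i)$. By sensitivity and Lemma~\ref{lem:kesten},
\begin{equation}\label{eq:cluster}
\Pr[\xi\in\mc E',\ t^{-2}<\zeta<1]\ge\frac\rho2-\frac{(\log k)^{O(1)}}{t^{3/2}\sqrt k}\ge\frac\rho3.
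\end{equation}
Let $z\in\{-1,1\}^{B_i}$ be uniformly random, and put $Q'=Q_z-Q_{\xi[B_i]}$. The terms of $Q$ that avoid $B_i$ cancel, so $Q'$ has degree at most $d-j-1$. If $\xi\in\mc E'$ and $Q_z(\xi)=0$, then $\xi$ is a zero of $Q'$.

Condition on $B_i$, $\xi[B_i]$ and $z$, and regard $Q'$ as a polynomial on the resulting subcube. As $j+1$ is not attained, the probability that $\xi$ lies in $\mc E'$ and is a $t_{j+1}$-sensitive zero of $Q'$ is less than $1/(t_{j+1}\sqrt k)\le\rho t^{-4}$.

Now suppose that $\xi$ is a zero of $Q'$ which is not $t_{j+1}$-sensitive. Let $\pi$ be the probability, over the choice of $R\setminus B_i$, that $z\notin A_i$. The union of $t^4$ independent copies of $R\setminus B_i$ can be extended to a uniformly random $t_{j+1}$-set. So $(1-\pi)^{t^4}>1/2$, and hence $\pi<t^{-4}$. Altogether,
\[
\Pr[\xi\in\mc E',\ Q_z(\xi)=0,\ z\notin A_i]\le2\rho t^{-4}.
\]
If $\zeta>t^{-2}$ and $A_i$ has density less than $t^{-3}$, then at least a $t^{-2}/2$ fraction of all $z$ satisfy $Q_z(\xi)=0$ and $z\notin A_i$. So this case accounts for at most $4\rho t^{-2}$ of the probability in \eqref{eq:cluster}, which proves the claim.
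\end{claimproof}

The \emph{box} of $\xi$ is the set of points that agree with $\xi$ outside $R$ and whose restriction to each $B_i$ lies in $A_i$. Given the blocks, the boxes partition $\mc C$. Changing one block within its class does not change $Q$, whatever the values on the other blocks. So $Q$ is constant on each box, and the set of good indices depends only on the box.

Call a box \emph{rich} if $Q$ vanishes on it and at least $D/8$ indices are good. By the claim,
\[
\Pr[\xi\in\mc E',\ \text{its box is rich}]\ge\rho/8.
\]
On the other hand, by Markov's inequality and Lemma~\ref{lem:kesten} with $\beta=1$, the box is rich with probability at most $\sqrt{t/k}\,(\log k)^{O(1)}$. From now on we condition on the box being rich. Then $\xi\in\mc E'$ with probability at least $2t^{-2}$.

Choose distinct good indices $i_1,\dots,i_d$ uniformly at random, and let $\xi'$ be a second, independent, uniformly random point of the box. Each sequence of indices is chosen with probability $O(D^{-d})$, and we have conditioned on an event of probability at least $1/k$. Also, at least half of all sequences of $d$ disjoint $t$-sets use only free coordinates of $\mc C$. Hence $(B_{i_1},\dots,B_{i_d})$ is forbidden with probability $O(k^{-4})$.

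Say that we \emph{fail} if $P(\xi)=0$, but $P$ is nonzero at some point obtained from $\xi$ by copying some of the blocks $B_{i_1},\dots,B_{i_d}$ from $\xi'$. Given the box, we can generate $\xi$ and $\xi'$ on each good block by taking two independent uniform samples from $A_i$, and letting a random sign decide which of them belongs to $\xi$. Given the samples and the other blocks, $P(\xi)$ is a polynomial of degree at most $d$ in these signs. By Lemma~\ref{lem:certificate}(2), we fail with probability $O(D^{-1/4})=O(t^{-M-4})$.

Finally, condition further on the event that $\xi\in\mc E'$ and $(B_{i_1},\dots,B_{i_d})$ is not forbidden, which has probability at least $t^{-2}$. Now $P(\xi)=0$, and we fail with probability at most $t^{-M}$. Fixing a suitable outcome of everything except $\xi'$, and taking $a=\xi$, completes the proof.
\end{proof}

To use the sets $A_i$, we need to know that they spread out in all but boundedly many directions, once a few coordinates are discarded. The proof is in the style of Hal\'asz~\cite{Hal}.

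\begin{lemma}\label{lem:covariance}
Let $t$ be large and let $A\subseteq\{-1,1\}^t$ have density at least $t^{-3}$. Consider the covariance matrix of a uniformly random point of $A$, and let $\Pi$ be the orthogonal projection onto the span of its eigenvectors with eigenvalue less than $t^{-3}/2$. Then all but at most $13\sqrt t$ of the vectors $\Pi\ee_1,\dots,\Pi\ee_t$ lie within distance $1/t$ of a single subspace of dimension at most $12$.
\end{lemma}

\begin{proof}
Suppose not. Then we can greedily choose $m=\lceil\sqrt t\rceil$ disjoint sequences of $13$ indices, such that each $\Pi\ee_j$ is at distance more than $1/t$ from the span of its predecessors in its sequence.

Let $\bar z$ be the mean of $A$. By Markov's inequality, at least half of the points $z\in A$ satisfy $\|\Pi(z-\bar z)\|_2\le1/t$. For a standard Gaussian vector $\gamma\in\mb R^t$, it follows that
\[
t^{-3}\lesssim\mb E\exp\big(-t^2\|\Pi(\xi-\bar z)\|_2^2/2\big)=\mb E\exp\big(it\langle\gamma,\Pi(\xi-\bar z)\rangle\big)\le\mb E\prod_{j=1}^t\big|\cos(t\langle\gamma,\Pi\ee_j\rangle)\big|.
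\]
By H\"older's inequality, the right side is at most $\mb E\prod_{j\in S}|\cos(t\langle\gamma,\Pi\ee_j\rangle)|^m$ for one of our sequences $S$. Given its predecessors in $S$, each $t\langle\gamma,\Pi\ee_j\rangle$ is Gaussian with variance at least $1$, so its density modulo $\pi$ is bounded. Each of the $13$ factors therefore has conditional expectation $O(m^{-1/2})$. We obtain $t^{-3}\lesssim t^{-13/4}$, a contradiction.
\end{proof}

\section{Densities of regular arrays}\label{sec:algebraic}

In this section we prove the algebraic statement behind the set $\Sigma_r$. An \emph{array} is a function $f:(\mb N\cup\{*\})^r\to[0,1]$ taking values in $\{0,1\}$ on $\mb N^r$. One should think of an infinite $r$-partite hypergraph, in which $*$ stands for averaging over a part. Let $\mc V$ be the real vector space with basis $\ee_*,\ee_1,\ee_2,\dots$. We extend $f$ and $g=f-p$ (for a given real number $p$) to multilinear forms on $\mc V^r$. We write $\mu_m=m^{-2}(\ee_1+\dots+\ee_{m^2})$.

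\begin{lemma}\label{lem:algebraic}
For all $r\ge2$ and $J\in\mb N$ there is a finite set $\Sigma$ of algebraic numbers which contains every $p$ for which some array $f$ has the following properties.
\begin{enumerate}
\item In each of the $r$ positions, with the other arguments fixed, $f(\dots,\mu_m,\dots)\to f(\dots,\ee_*,\dots)$ as $m\to\infty$.
\item $f(j_1,\dots,j_r)=p$ whenever at most one $j_i$ differs from $*$.
\item For each $N$, there are subspaces $H_1,\dots,H_r$ of $\operatorname{span}(\ee_*,\ee_1,\dots,\ee_N)$, each containing $\ee_*$ and of codimension at most $J$, such that $g$ vanishes on $H_1\times\dots\times H_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take the subspaces in (3) to have codimension at most $J$ in the whole of $\mc V$. Indeed, choose a sequence of $N$ along which their intersections with each fixed $\operatorname{span}(\ee_*,\ee_1,\dots,\ee_{N_0})$ converge, and take the unions of the nested limits. Among all such choices of $H_1,\dots,H_r\subseteq\mc V$, take one with the least total codimension. Let $\Lambda_i$ be the space of linear functionals on $\mc V$ that vanish on $H_i$. By minimality, $\Lambda_i$ is spanned by the functionals
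\begin{equation}\label{eq:functionals}
g(h_1,\dots,h_{i-1},\,\cdot\,,h_{i+1},\dots,h_r),\qquad h_l\in H_l.
\end{equation}
In particular, (1) gives $\lambda(\mu_m)\to\lambda(\ee_*)=0$ for each $\lambda\in\Lambda_i$.

\begin{claim*}
For each $i$, there is a partition of $\mb N$ into at most $D=2^{J(J+1)^{r-1}}$ classes, such that for every $\lambda\in\Lambda_i$ the value $\lambda(\ee_j)$ depends only on the class of $j$.
\end{claim*}

\begin{claimproof}
Let $H_l^0$ consist of the vectors in $H_l$ with no $\ee_*$ component, so that $H_l=H_l^0+\mb R\ee_*$. Choose $S_l\subseteq\mb N$ such that the vectors $\ee_j$ with $j\in S_l$ form a basis of $\mc V/H_l$. Then $|S_l|\le J$, and $H_l^0$ is spanned by vectors with at most $J+1$ nonzero entries.

Since $\mu_m\to0$ in $\mc V/H_l$, we can move $\mu_m$ into $H_l^0$ by adding a vector supported on $S_l$ with entries tending to zero. By (1), an argument $h_l=\ee_*$ in \eqref{eq:functionals} can thus be replaced by a limit of arguments from $H_l^0$. Finite-dimensional spaces of functions are closed under pointwise limits. Treating one position at a time, we see that $\Lambda_i$ has a basis of functionals \eqref{eq:functionals} in which every $h_l$ lies in $H_l^0$ and has at most $J+1$ nonzero entries. The value of such a functional at $\ee_j$ is determined by at most $(J+1)^{r-1}$ entries of $f$, each of which is $0$ or $1$.
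\end{claimproof}

Pass to a sequence of $m$ along which the density in $[m^2]$ of each class $a$ of each partition $i$ tends to a limit $\pi_{i,a}$. Discard the classes with $\pi_{i,a}=0$. For any choice $w=(w_{i,a})$ of a representative of each class, define
\[
\phi_w(y)=f\Big(\sum_ay_{1,a}\ee_{w_{1,a}},\dots,\sum_ay_{r,a}\ee_{w_{r,a}}\Big).
\]
This is a multilinear form with coefficients in $\{0,1\}$. Each $\lambda\in\Lambda_i$ takes the value $\lim_m\lambda(\mu_m)=0$ at $\sum_a\pi_{i,a}\ee_{w_{i,a}}$, so this vector lies in $H_i$. Hence $\phi_w(\pi)=p$ for every $w$.

Now choose the $w_{i,a}$ independently, uniformly from the members of their classes in $[m_i^2]$. The vector $\nu_i=\mb E\sum_a\pi_{i,a}\ee_{w_{i,a}}$ lies in $H_i$, and $\|\nu_i-\mu_{m_i}\|_1\to0$ as $m_i\to\infty$. If $j$ is any fixed member of class $a$ of partition $i$, then the claim gives
\[
\mb E\,\frac{\partial\phi_w}{\partial y_{i,a}}(\pi)=p+g(\nu_1,\dots,\nu_{i-1},\ee_j,\nu_{i+1},\dots,\nu_r).
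\]
Let $m_1,\dots,m_r$ tend to infinity one after another. By (1) and (2), the right side tends to $p$. We have shown that $p$ has the following property.
\begin{quote}
There is a list $\pi$ of $r$ probability vectors, each of length at most $D$, such that $(p,\dots,p)$ is a convex combination of gradients $\nabla\phi(\pi)$, where each $\phi$ is a multilinear form with coefficients in $\{0,1\}$ and $\phi(\pi)=p$.
\end{quote}
Let $\Sigma$ be the set of all real $p$ with this property. There are finitely many forms $\phi$ to consider, so $\Sigma$ is semialgebraic by the Tarski--Seidenberg theorem.

Suppose that some $p\in\Sigma$ is transcendental. Then there is a derivation $\mathfrak d:\mb R\to\mb R$ with $\mathfrak d(p)=1$. Applying it to the equations $\phi(\pi)=p$ gives $\langle\nabla\phi(\pi),\mathfrak d(\pi)\rangle=1$ for each relevant $\phi$. Taking the convex combination, we get
\[
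1=p\sum_{i,a}\mathfrak d(\pi_{i,a})=p\,\mathfrak d(r)=0,
\]
a contradiction. So $\Sigma$ consists of algebraic numbers. A countable semialgebraic subset of $\mb R$ is finite.
\end{proof}

\section{Almost regular hypergraphs}\label{sec:regular}

In this section we combine the results of the last two sections.

\begin{proposition}\label{prop:regular}
For each $r\ge2$ there are $\delta>0$ and a finite set $\Sigma_r\subseteq[0,1]$ of algebraic numbers such that the following holds. Along a sequence of $k\to\infty$, let $G=G_k$ be an $r$-uniform hypergraph on $[2k]$, let $U$ be a uniformly random $k$-set of its vertices, and suppose that the integers $\ell=\ell_k$ satisfy
\[
\Pr[e(G[U])=\ell]\ge k^{-1/2-\delta},\qquad\ell\big/\tbinom kr\to p,\qquad\irr(G)\to0.
\]
Then $p\in\Sigma_r$.
\end{proposition}

Let $\Sigma_r$ consist of $0$, $1$, and those members of the set in Lemma~\ref{lem:algebraic} (with $J=12\cdot2^r+1$) that lie in $[0,1]$. We may assume that $0<p<1$. Let $M=5r+1$, let $C$ be as in Proposition~\ref{prop:boxes} with $d=r$, and set
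\[
\delta=\frac1{30C(M+r)},\qquad t_0=\lceil k^{2\delta}\rceil.
\]
Then $t^{M+r}\le k^{1/10}$ for all $t\le t_0^C$.

Let $F$ be the symmetric $r$-linear form on $\mb R^{2k}$ for which $F(\ee_{v_1},\dots,\ee_{v_r})$ is $1$ if $\{v_1,\dots,v_r\}$ is an edge and $0$ otherwise. Let $\mu\in\mb R^{2k}$ be the uniform probability vector. If $u$ is the indicator vector of $U$, then $F(u,\dots,u)=r!\,e(G[U])$. Call $U$ \emph{typical} if
\[
\big|F(\ee_{v_1},\dots,\ee_{v_j},u/k,\dots,u/k)-F(\ee_{v_1},\dots,\ee_{v_j},\mu,\dots,\mu)\big|\le k^{-1/3}
\]
for all $0\le j\le r$ and all vertices $v_1,\dots,v_j$. Each of these differences has expectation $O(1/k)$, and changes by $O(1/k)$ when one vertex of $U$ is replaced. By the Azuma--Hoeffding inequality, $U$ is typical except with probability $\exp(-\Omega(k^{1/3}))$. In particular some typical set spans $\ell$ edges, so $F(\mu,\dots,\mu)\to p$.

Suppose that $U$ is typical, that $1\le j\le r$, and that $y_1,\dots,y_j\in\mb R^{2k}$ have $\ell^1$ norm at most $2t$, where $t\ge1$. Writing $u_I=u+\sum_{i\in I}y_i$, multilinearity gives
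\begin{equation}\label{eq:difference}
\sum_{I\subseteq[j]}(-1)^{j-|I|}F(u_I,\dots,u_I)=(r)_j\,k^{r-j}\Big(F(y_1,\dots,y_j,\mu,\dots,\mu)+O(t^rk^{-1/3})\Big).
\end{equation}
Indeed, only terms involving every $y_i$ survive, and those in which some $y_i$ is repeated contribute $O(t^rk^{r-j-1})$.

Given vertices $v_{i,j}$ for $i\in[r]$ and $j\in\mb N$, we obtain an array by evaluating $F$, where in position $i$ the index $j$ stands for $\ee_{v_{i,j}}$ and $*$ stands for $\mu$. Let $f_k$ be the array obtained from independent uniformly random vertices. For $N>12$ and an array $f$, define
\[
\Phi_N(f)=\min_{K_1,\dots,K_r}\ \max_{w_1,\dots,w_r}|f(w_1,\dots,w_r)|.
\]
Here the $K_i$ range over subspaces of $\mb R^N$ of codimension at most $12$. Each $w_i$ is either $\ee_*$ or a vector $\sum_{j\le N}h_j(\ee_{2j-1}-\ee_{2j})$ with $h\in K_i$ and $\|h\|_2\le1$, and not all of the $w_i$ are $\ee_*$. Note that $\Phi_N$ is a bounded continuous function of finitely many entries of $f$. In particular, it is defined for any $r$ lists of $N$ pairs of vertices of $G$.

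\begin{lemma}\label{lem:Phi}
For each fixed $N>12$, we have $\Phi_N(f_k)\to0$ in probability.
\end{lemma}

\begin{proof}
Suppose instead that $\Pr[\Phi_N(f_k)\ge c]\ge c$ along a subsequence, for some $c>0$.

We use the coupling from \cite{KST,JKMT}. Partition $[2k]$ into a uniformly random sequence of ordered pairs $(v_j(1),v_j(-1))$, $j\in[k]$. For $x\in\{-1,1\}^k$ let $U_x=\{v_j(x_j):j\in[k]\}$, so that $U_\xi$ is a uniformly random $k$-set. Put $d_j=\ee_{v_j(1)}-\ee_{v_j(-1)}$. Given the pairs, $P(x)=e(G[U_x])-\ell$ is a polynomial of degree at most $r$. Let $\mc E$ be the set of zeros $x$ of $P$ for which $U_x$ is typical.

Call a sequence $B_1,\dots,B_r$ of disjoint $t$-subsets of $[k]$ \emph{forbidden} if one can delete at most $13\sqrt t$ indices from each $B_i$ so that $\Phi_N<c$ for every choice of $N$ distinct remaining pairs from each $B_i$.

\begin{claim*}
For some outcome of the pairs, the hypotheses of Proposition~\ref{prop:boxes} hold.
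\end{claim*}

\begin{claimproof}
First, with probability at least $k^{-1/2-\delta}/4$ the set $\mc E$ has density at least $k^{-1/2-\delta}/2\ge1/(t_0\sqrt k)$. It therefore suffices to show that the other hypotheses fail with probability $e^{-\Omega(t_0)}$.

Fix disjoint $t$-sets $B_1,\dots,B_r$, where $t_0\le t\le t_0^C$. Form $\lfloor t/N\rfloor$ disjoint groups, each with $N$ indices from every $B_i$, and reveal their vertices one group at a time. The vertices of each group are conditionally within total variation distance $o(1)$ of independent uniform vertices. So each group has $\Phi_N\ge c$ with conditional probability at least $c/2$. Except with probability $e^{-\Omega(t)}$ there are $\Omega(t)$ such groups, and then the sequence is not forbidden. By Markov's inequality and a union bound over $t$, the hypothesis on forbidden sequences fails with probability $e^{-\Omega(t_0)}$.

It remains to consider sensitivity. For independent uniform vertices $u_i,u_i'$, the variance of $F(\ee_{u_1},\dots,\ee_{u_r})$ is $p(1-p)+o(1)$. By orthogonality and Jensen's inequality, this variance is
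\[
\sum_{j=1}^r\binom rj\mb E\,F(\ee_{u_1}-\mu,\dots,\ee_{u_j}-\mu,\mu,\dots,\mu)^2\le\sum_{j=1}^r\binom rj\mb E\,F(\ee_{u_1}-\ee_{u_1'},\dots,\ee_{u_j}-\ee_{u_j'},\mu,\dots,\mu)^2.
\]
So there are $j\in[r]$ and a constant $c'>0$ such that $|F(d_1,\dots,d_j,\mu,\dots,\mu)|\ge c'$ with probability at least $c'$. Arguing as above, except with probability $e^{-\Omega(t_0)}$, at least half of all $t_0$-sets $B$ contain $j$ distinct indices with this property. For such $B$ and any $x\in\mc E$, apply \eqref{eq:difference} with $t=1$ to the changes in $U_x$ caused by flipping these $j$ coordinates. The right side is nonzero, so $P\not\equiv0$ on $\mc C(x,B)$. Thus every point of $\mc E$ is $t_0$-sensitive.
\end{claimproof}

Fix such an outcome, and let $t$, $B_i$, $a$, $A_i$ and $z_i$ be as in Proposition~\ref{prop:boxes}. For a nonempty set $I\subseteq[r]$ and vectors $h_i\in\mb R^{B_i}$, let $T_I(h_i:i\in I)$ be the value of $F$ with $\sum_{j\in B_i}h_{i,j}d_j$ in each position $i\in I$ and $\mu$ in the other positions. The coefficients of the multilinear form $T_I$ are at most $2^r$ in absolute value.

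Replacing $a[B_i]$ by $z_i$ changes the indicator vector of $U_a$ by $\frac12\sum_{j\in B_i}(z_{i,j}-a_j)d_j$. With probability at least $1-t^{-M}$, all combinations of these changes preserve the number of edges. In that case \eqref{eq:difference} gives $|T_I(z_i-a[B_i]:i\in I)|\lesssim t^rk^{-1/3}\le t^{-M}$. This quantity is always $O(t^r)$, so
\begin{equation}\label{eq:second-moment}
\mb E\,T_I(z_i-a[B_i]:i\in I)^2\lesssim t^{2r-M}=t^{-3r-1}.
\end{equation}
Let $\Pi_i$ be the projection associated with $A_i$ in Lemma~\ref{lem:covariance}. In the positive semidefinite order, the second moment matrix of $z_i-a[B_i]$ is at least the covariance matrix of $z_i$, and hence at least $(t^{-3}/2)(\mathrm{Id}-\Pi_i)$. The $z_i$ are independent, so we may take the tensor product of these inequalities. Then \eqref{eq:second-moment} yields
\begin{equation}\label{eq:small}
|T_I(h_i:i\in I)|\lesssim t^{-1/2}\qquad\text{whenever }\Pi_ih_i=0\text{ and }\|h_i\|_2\le1\text{ for all }i\in I.
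\end{equation}

Delete from each $B_i$ the exceptional indices in Lemma~\ref{lem:covariance}. As our sequence is not forbidden, we can choose $N$ remaining indices from each $B_i$ so that $\Phi_N\ge c$. For each chosen $j\in B_i$, let $q_j$ be a vector within distance $1/t$ of $\Pi_i\ee_j$ in the subspace given by that lemma. Let $K_i$ be the space of vectors $h$ supported on the chosen indices of $B_i$ with $\sum_jh_jq_j=0$. Its codimension in $\mb R^N$ is at most $12$.

If $h_i\in K_i$ and $\|h_i\|_2\le1$, then $\|h_i\|_1\le\sqrt N$ and $\|\Pi_ih_i\|_2\le\sqrt N/t$. Hence $\|\Pi_ih_i\|_1\le\sqrt{N/t}$. So replacing each $h_i$ by $h_i-\Pi_ih_i$ changes $T_I$ by $O(t^{-1/2})$. By \eqref{eq:small}, our chosen pairs have $\Phi_N\lesssim t^{-1/2}$. This contradicts $\Phi_N\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
The space of arrays is compact in the product topology. Passing to a subsequence, we may assume that $f_k$ converges in distribution to a random array $f$. It suffices to show that $f$ almost surely has the three properties in Lemma~\ref{lem:algebraic}.

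For fixed basis vectors in the other positions, independence gives
\[
\mb E\big(f_k(\dots,\mu_m,\dots)-f_k(\dots,\ee_*,\dots)\big)^2\le m^{-2}.
\]
This bound passes to $f$ and is summable in $m$, so (1) holds almost surely. Since $F(\ee_v,\mu,\dots,\mu)=(r-1)!\deg(v)/(2k)^{r-1}$, property (2) follows from $\irr(G)\to0$ and $F(\mu,\dots,\mu)\to p$.

For (3), fix $N>12$ and let
\[
L_0=\operatorname{span}(\ee_{2j-1}-\ee_{2j}:j\le N),\qquad L_1=\operatorname{span}(\ee_{2j}-\ee_{2j+1}:j\le N).
\]
By Lemma~\ref{lem:Phi}, almost surely $\Phi_N(f)=0$. The distribution of $f$ is unchanged if we shift the indices in $\mb N$ by one in any set of positions. So almost surely, for every $\omega\in\{0,1\}^r$ there are subspaces $K_i^\omega\subseteq L_{\omega_i}$ of codimension at most $12$ such that $g$ vanishes on $\prod_i(K_i^\omega+\mb R\ee_*)$. Here we used that $g(\ee_*,\dots,\ee_*)=0$, and that $g$ agrees with $f$ whenever the entries of some argument sum to zero. Let
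\[
H_i=\mb R\ee_*+\bigcap_{\omega:\,\omega_i=0}K_i^\omega+\bigcap_{\omega:\,\omega_i=1}K_i^\omega.
\]
By multilinearity, $g$ vanishes on $H_1\times\dots\times H_r$. The space $\mb R\ee_*+L_0+L_1$ has codimension one in $\operatorname{span}(\ee_*,\ee_1,\dots,\ee_{2N+1})$, so each $H_i$ has codimension at most $12\cdot2^r+1=J$ there. As $N$ can be arbitrarily large, this proves (3).
\end{proof}

\section{Completing the proofs}\label{sec:completing}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take $\Sigma_r$ from Proposition~\ref{prop:regular}, and let $\delta_r$ be the minimum of $10^{-4}$ and the constant $\delta$ in that proposition. Fix $\delta\le\delta_r$ and $\gamma>0$, and consider any $\ell$ as in the theorem. Since $\ind_r(k,\ell)\le N_r(2k,k,\ell)/\binom{2k}k$, there is an $r$-uniform hypergraph $G$ on $[2k]$ with $\Pr[e(G[U])=\ell]\ge k^{-1/2-\delta}$.

There is $\eta=\eta(r,\gamma)>0$ such that, for large $k$, every such $G$ satisfies $\irr(G)\ge\eta$. Otherwise we could find a sequence of examples with $k\to\infty$ and $\irr(G)\to0$, in which $\ell/\binom kr$ converges to a point at distance at least $\gamma$ from $\Sigma_r$. This would contradict Proposition~\ref{prop:regular}.

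By Proposition~\ref{prop:irregular}, the integer $\ell$ therefore has the form \eqref{eq:formula}, with $K=k^\delta$. There are $O(K^{18}k)$ choices for $a$, there are $O(K^{600})$ choices for $s$, and there are $O(K^{601r})$ choices for each of the $\binom{r+2}2$ coefficients $c_{ij}$. So the number of possible $\ell$ is at most $k^{1+C_r\delta}$, where $C_r=O(r^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Decrease $\delta_r$ if necessary so that $C_r\delta_r\le1/2$. By Theorem~\ref{thm:count}, for any fixed $\gamma>0$ and large $k$, the number of $\ell$ with $\ind_r(k,\ell)>k^{-1/2-\delta_r}$ is at most
\[
|\Sigma_r|\Big(2\gamma\binom kr+1\Big)+k^{3/2}.
\]
Since $r\ge2$ and $\gamma$ is arbitrary, this number is $o(k^r)$.
\end{proof}

\end{document}
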